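# Zigzags freely add adjoints: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riva and Rovelli associate to a Segal space $X$ an $(\infty,2)$-category of zigzags. Their main theorem says that it is obtained from $X$ by freely adding a right adjoint to every morphism. We give a short proof that uses only standard $(\infty,1)$-category theory. The Riehl–Verity theorem on coherent adjunctions, an input to the original argument, becomes a corollary.

## 1. Introduction

Let $\mathcal Z(X)=\mathcal Z^2_+(X)$ be the zigzag construction of [RR], recalled in §2, and let $i\colon X\to\mathcal Z(X)$ be the canonical map. For an $(\infty,2)$-category $D$, write $\tau_1D$ for its underlying $\infty$-category and $\tau_1D^{\mathrm{ladj}}$ for the wide subcategory of left adjoints.

**Theorem** (Riva–Rovelli [RR, §4.4]). *Let $X$ be a Segal space, not necessarily complete, and let $D$ be any $(\infty,2)$-category. The fibre of*
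$$i^*\colon \operatorname{Map}(\mathcal Z(X),D)\to\operatorname{Map}(X,\tau_1D)$$
*over $F$ is contractible if $F$ sends every morphism to a left adjoint, and is empty otherwise. Equivalently, $i^*$ induces an equivalence*
$$\operatorname{Map}(\mathcal Z(X),D)\simeq\operatorname{Map}(X,\tau_1D^{\mathrm{ladj}}).$$

In particular, the morphisms of $X$ have right adjoints in $\mathcal Z(X)$. On $\infty$-categories, $\mathcal Z$ followed by completion is left adjoint to $\tau_1(-)^{\mathrm{ladj}}$, with unit $i$. We also recover the equivalence $\mathcal Z([1])\simeq\mathrm{Adj}$ with the walking adjunction (§7).

**Previous results.** Dawson, Paré and Pronk [DPP] freely adjoined adjoints to an ordinary category. Riehl and Verity [RV] proved the $(\infty,2)$-categorical universal property of $\mathrm{Adj}$ by a cell-by-cell induction.

The argument in [RR] uses the necklace formula for Segalification [BS] to show that units and counits generate $\mathcal Z(X)$. It then passes from generators to mapping spaces, and it invokes the Riehl–Verity theorem for both existence and uniqueness of extensions.

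More recently, Abellán [Ab] constructed a different zigzag model, in the greater generality of an $(\infty,2)$-category with a chosen class of morphisms, and used it to reprove the Riehl–Verity theorem. His method constructs free bifibrations and rests on the theory of fibrations and straightening for $(\infty,2)$-categories.

**What is new.** The contribution is the proof. It uses no formula for Segalification, no generators or induction on zigzags, no fibrations of $(\infty,2)$-categories, and no coherence theorem for adjunctions. Its external inputs are the five general facts listed in §2.

The idea is that $\mathcal Z(X)$ is defined by a pushout, followed by a restriction of objects, followed by a localization. A retract argument shows that the last two operations commute (Lemma 1). The same lemma shows that restriction of objects is an equivalence between suitable $\infty$-categories (Proposition 5). The theorem is then read off from the universal property of the pushout.

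Several ideas are borrowed. Companions and their relation to adjoints are due to Grandis and Paré [GP], and their fibrational form is treated by Shulman [Sh]. For ordinary categories, the zigzag double category is known to add companions and conjoints freely [CSZ]. Up to conventions, the statements of Propositions 3 and 5 are cases of results of Loubaton [Lo] and Loubaton–Ruit [LR], following Gaitsgory–Rozenblyum [GR] and Ruit [Ru]. We do not use those results, and we give direct proofs of both propositions. Arakawa and Cnossen [AC] use fact (F2) below for a related purpose, in hammock localization.

## 2. Set-up

### Notation

We identify $\infty$-categories with complete Segal spaces and spaces with constant simplicial spaces. Let $L$ be the left adjoint to the inclusion of $\infty$-categories into simplicial spaces.

A bisimplicial space $P$ has *rows* $P_{\bullet,m}$ and *columns* $P_n=P_{n,\bullet}$. We call $P$

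- *Segal* if its rows are Segal spaces, that is, $P_n\simeq P_1\times_{P_0}\dots\times_{P_0}P_1$;
- a *double category* if, in addition, each $P_n$ is an $\infty$-category;
- a *2-category* if, in addition, $P_0$ is a space.

Every $(\infty,2)$-category, viewed as a complete 2-fold Segal space, is a 2-category in this sense. Adjunctions in a 2-category are those of its homotopy bicategory. Mapping spaces between all these objects are taken in bisimplicial spaces.

Let $\mathbb L_1$ and $\mathbb L_2$ denote Segalification of the rows and of the columns, and put $(LP)_n=L(P_n)$. Segalification does not change degree $0$, so $(\mathbb L_1P)_0=P_0$. By adjunction, for a double category $Q$,
$$\operatorname{Map}(-,Q)\ \text{ inverts }\ P\to\mathbb L_1P,\quad P\to\mathbb L_2P,\quad P\to LP. \tag{1}$$

For a map of simplicial spaces $T\to P_0$, define the *restriction* $P|_T$ by
$$(P|_T)_n=P_n\times_{P_0^{n+1}}T^{n+1}.$$
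It is Segal if $P$ is. Since $T\mapsto T^{\bullet+1}$ is right adjoint to $B\mapsto B_0$,
$$\operatorname{Map}(B,P|_T)\simeq\operatorname{Map}(B,P)\times_{\operatorname{Map}(B_0,P_0)}\operatorname{Map}(B_0,T). \tag{2}$$
Finally, $P^{\mathrm{rev}}$ is obtained from $P$ by replacing each row by its opposite.

### The zigzag construction

For a Segal space $X$, put
$$X^h_{n,m}=X_n,\qquad X^v_{n,m}=X_m,\qquad(\operatorname{Sq}X)_{n,m}=\operatorname{Map}(\Delta^n\times\Delta^m,X).$$
Both $X^h$ and $X^v$ map to $\operatorname{Sq}X$, and $\operatorname{Map}(X^h,D)=\operatorname{Map}(X,\tau_1D)$. Define
$$W=\mathbb L_1\big(\operatorname{Sq}X\sqcup_{X^v}(\operatorname{Sq}X)^{\mathrm{rev}}\big),\qquad\mathcal Z(X)=\mathbb L_2\big(W|_{X_0}\big).$$
The map $i$ is induced by $X^h\to\operatorname{Sq}X\to W$.

This is the construction $R^2_2\mathbb L_2R^2_1\mathbb L_1Z^2_+(X)$ of [RR, §3.4]. Their $R^2_2$ is the identity. Their $R^2_1$ is the coreflection onto bisimplicial spaces with constant zeroth column, which is $P\mapsto P|_{P_{0,0}}$ by (2). Their $Z^2_+(X)$ is the pushout above, with squares defined using the Gray product $[n]\otimes[m]$ in place of $\Delta^n\times\Delta^m$.

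The two definitions of squares agree. The nonempty hom-categories of $[n]\otimes[m]$ are posets of lattice paths, each with a least element. Realizing the columns of its nerve therefore gives $\Delta^n\times\Delta^m$, so $\operatorname{Map}([n]\otimes[m],X^h)\simeq\operatorname{Map}(\Delta^n\times\Delta^m,X)$.

### Standard facts

A map $Y\to Y'$ of Segal spaces is *fully faithful* if $Y_n\simeq Y'_n\times_{(Y'_0)^{n+1}}Y_0^{n+1}$ for all $n$.

**(F1)** For a Segal space $Y$, the map $Y\to LY$ is fully faithful and essentially surjective. The functor $L$ inverts all such maps of Segal spaces [Re, Theorem 7.7 and §14].

**(F2)** Pullback along a cartesian or cocartesian fibration preserves colimits of $\infty$-categories [AF].

**(F3)** Let $A\subset A'$ be a full subcategory with a coreflection $r$ and counits $\rho_a\colon ra\to a$. Consider a commutative square formed by this inclusion and functors $e\colon A\to E$, $q\colon A'\to B$, $p\colon E\to B$. Suppose each $q(\rho_a)$ has a $p$-cocartesian lift starting at $e(ra)$. Then the space of fillers $A'\to E$ sending every $\rho_a$ to a $p$-cocartesian morphism is contractible. These fillers are the relative left Kan extensions [HTT, 4.3.2.15]. We also use the elementary properties of cocartesian morphisms [HTT, §2.4.1 and 2.4.4.3].

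**(F4)** For simplicial objects $A,B$ in an $\infty$-category, $\operatorname{Map}(A,B)$ is the limit of the spaces $\operatorname{Map}(A_n,B_k)$ over the twisted arrow category of maps $[k]\to[n]$ [GHN, Proposition 5.1].

**(F5)** Fully faithful functors of $\infty$-categories are stable under pushout [MW, Lemma 6.3.10], [HRS, Theorem 2.4].

We recall the proof of (F5). A functor $j$ is fully faithful if and only if left Kan extension $j_!$ of presheaves is. Let $j'\colon A'\to B'$ be the pushout of a fully faithful $j\colon A\to B$ along $g\colon A\to A'$. Then $\mathcal P(B')=\mathcal P(B)\times_{\mathcal P(A)}\mathcal P(A')$, and $j'^*$ has the fully faithful left adjoint $\varphi\mapsto(j_!g^*\varphi,\varphi)$.

**From now on, fix a Segal space $X$ and put $C=LX$.** Since $X\to C$ is fully faithful, $X^{\Delta^n}\simeq C^{[n]}\times_{C^{n+1}}X^{n+1}$. Hence
$$\operatorname{Sq}X\simeq(\operatorname{Sq}C)|_X,\qquad L\operatorname{Sq}X\simeq\operatorname{Sq}C,\qquad(\operatorname{Sq}X)|_{X_0}\simeq(\operatorname{Sq}C)|_{X_0}\simeq X^h. \tag{3}$$
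The second formula follows from the first and (F1). The last holds because a pointwise invertible natural transformation is invertible.

## 3. Localization commutes with restriction

**Lemma 1.** *Let $P$ be Segal, and let $\operatorname{Sq}X\to P$ be an equivalence on zeroth columns. Then $LP$ is a double category, and $L(P|_{X_0})\to(LP)|_{X_0}$ is an equivalence.*

*Proof.* For simplicial spaces $A,B$ over $X$, write $A\downarrow B=A\times_XX^{\Delta^1}\times_XB$. Use the same notation over $C$. We claim that
$$L(A\downarrow B)\to LA\downarrow LB \tag{4}$$
is an equivalence.

Both sides preserve colimits in $A$ and in $B$ separately. On the left, this is because colimits of simplicial spaces are universal. On the right it follows from (F2), since $C\downarrow LB\to C$ is a cartesian fibration and $LA\downarrow C\to C$ is a cocartesian fibration. So we may assume that $A$ and $B$ are simplices. Then the first formula in (3) shows that $A\downarrow B$ is already the comma $\infty$-category formed over $C$. This proves the claim.

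For a simplicial space $M$ over $X\times X$, consider the natural map
$$L(A\times_XM\times_XB)\to LA\times_CLM\times_CLB. \tag{5}$$
It is an equivalence for $M=X^{\Delta^1}\times_XP_1\times_XX^{\Delta^1}$, since (4), applied twice, identifies each side with $LA\downarrow LP_1\downarrow LB$.

Now $P_1$ is a retract of this $M$ over $X\times X$. The inclusion inserts identities on both sides. The retraction applies $X^{\Delta^1}\to P_1$ to the outer factors and composes in $P$. Hence (5) is an equivalence for $M=P_1$.

Taking $A=P_{n-1}$ and $B=X$ gives the Segal condition for $LP$. Taking $A=(P|_{X_0})_{n-1}$ and $B=X_0$ gives the second assertion, by induction on $n$. ∎

## 4. Companions

Let $Q$ be a double category with $Q_0=C$. Write $p=(s,t)\colon Q_1\to C\times C$ for source and target, and $e\colon C\to Q_1$ for the unit. Write $\odot\colon Q_1\times_CQ_1\to Q_1$ for composition **in diagrammatic order**, so that $M\odot N$ requires $tM=sN$.

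The words *cartesian* and *cocartesian* refer to $p$. We write $\operatorname{Map}_{g,h}(M,N)$ for the space of morphisms $M\to N$ over $(g,h)$. The fibres of $p$ are the hom-categories of the *horizontal 2-category* $Q|_{C^\simeq}$.

**Definition.** $Q$ *has companions* if for every $f\colon x\to y$ in $C$ there is a morphism $\eta_f\colon e(x)\to\hat f$ over $(1_x,f)$ such that
$$M\odot\eta_f\colon M\to M\odot\hat f$$
is cocartesian for every $M$ with target $x$. In particular, $\eta_f$ is then cocartesian.

The next lemma is a form of the classical fact that an action of the arrow category makes a functor into a fibration [St].

**Lemma 2.** *Let $\Phi\colon\operatorname{Sq}C\to Q$ be the identity on zeroth columns. For $f\colon x\to y$, let*
$$e(x)\xrightarrow{\ \eta_f\ }\hat f\xrightarrow{\ \varepsilon_f\ }e(y)$$
*be the image under $\Phi_1$ of the evident morphisms $1_x\to f\to1_y$ in $C^{[1]}$. Then every $M\odot\eta_f$ is cocartesian and every $\varepsilon_f\odot N$ is cartesian. Thus $Q$ has companions, and composing with these morphisms gives*
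$$\operatorname{Map}_{1,1}(M\odot\hat h,\ \hat g\odot N)\simeq\operatorname{Map}_{g,h}(M,N). \tag{6}$$

*Proof.* Let $E=Q_1\times_CC^{[1]}$, lying over $C\times C$ by $(M,f)\mapsto(sM,y)$. Define functors over $C\times C$ by
$$j\colon Q_1\to E,\quad jM=(M,1_{tM}),\qquad\qquad\mu\colon E\to Q_1,\quad\mu(M,f)=M\odot\hat f.$$
Then $j$ is fully faithful and $\mu j\simeq\mathrm{id}$. Consider the morphisms
$$\gamma=(1_M,\ 1_x\to f)\colon jM\to(M,f),\qquad\delta=(M\odot\eta_f,\ f\to1_y)\colon(M,f)\to j(M\odot\hat f).$$
We have $\mu\gamma=M\odot\eta_f$. The morphism $\mu\delta=M\odot\eta_f\odot\varepsilon_f$ is invertible, because the $\odot$-composite of $1_x\to f$ and $f\to1_y$ in $\operatorname{Sq}C$ is the identity of $f$.

For any $N$, $g$ and $h$, consider
$$\operatorname{Map}_{g,h}(M\odot\hat f,N)\xrightarrow{\delta^*j}\operatorname{Map}_{g,h}((M,f),jN)\xrightarrow{\mu}\operatorname{Map}_{g,h}(M\odot\hat f,N)\xrightarrow{(\mu\gamma)^*}\operatorname{Map}_{g,hf}(M,N).$$
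The first two maps compose to $(\mu\delta)^*$, which is an equivalence.

The last two compose to $\mu\circ\gamma^*$. A morphism $f\to1_z$ in $C^{[1]}$ is the same as a morphism $y\to z$. So a morphism $(M,f)\to jN$ over $(g,h)$ is the same, via $\gamma^*$, as a morphism $jM\to jN$ over $(g,hf)$. Since $\mu$ is fully faithful on the image of $j$, this composite is an equivalence too.

By two-out-of-six, $(\mu\gamma)^*$ is an equivalence, so $M\odot\eta_f$ is cocartesian. The claim about $\varepsilon_f\odot N$ follows by taking opposites of both rows and columns, which turns $\operatorname{Sq}C$ into $\operatorname{Sq}(C^{\mathrm{op}})$. ∎

The degeneracies give a canonical map $C^v\to Q$.

**Proposition 3.** *The space $\operatorname{Map}_{C^v/}(\operatorname{Sq}C,Q)$ is contractible if $Q$ has companions, and is empty otherwise.*

*Proof.* The second assertion is Lemma 2, so assume that $Q$ has companions. We express the space as a limit of contractible spaces.

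For $0\le a\le b\le n$, an *$(a,b)$-filler* is a diagonal filler $u\colon C^{[n]}\to Q_1$ of the square
$$\begin{array}{ccc}C&\xrightarrow{\quad e\quad}&Q_1\\ {\scriptstyle\mathrm{const}}\big\downarrow&&\big\downarrow{\scriptstyle p}\\ C^{[n]}&\xrightarrow{(\mathrm{ev}_a,\mathrm{ev}_b)}&C\times C.\end{array}$$
Call $u$ *good* if $u(\varphi)$ is cocartesian for every morphism $\varphi$ whose component $\varphi_a$ is invertible. The $(a,a)$-filler $e\circ\mathrm{ev}_a$ is good. For $\beta\colon[n]\to[n']$, precomposition with $\beta^*\colon C^{[n']}\to C^{[n]}$ takes good $(a,b)$-fillers to good $(\beta a,\beta b)$-fillers.

*Step 1: the good $(a,b)$-fillers form a contractible space.*

Suppose first that $a=0$. The constant diagrams are coreflective in $C^{[n]}$, with counits $\mathrm{const}(\sigma_0)\to\sigma$. By cancellation for cocartesian morphisms, $u$ is good if and only if it sends these counits to cocartesian morphisms. The required cocartesian lifts exist: they are the $\eta_f$ for $f\colon\sigma_0\to\sigma_b$. So (F3) applies.

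For general $a$, let $[a,n]=\{a,\dots,n\}$. The restriction $C^{[n]}\to C^{[a,n]}$ is a localization, since it has the fully faithful right adjoint $\sigma\mapsto\sigma\circ\max(a,-)$. A good filler inverts every morphism that this restriction inverts, because a cocartesian morphism over an invertible one is invertible. Hence good fillers on $C^{[n]}$ are the same as good fillers on $C^{[a,n]}$, and we are in the first case.

*Step 2: if $u$ is a good $(a,b)$-filler and $v$ is a good $(b,c)$-filler, then $u\odot v$ is a good $(a,c)$-filler.*

By Step 1, both factor through $C^{[a,n]}$. So we may assume $a=0$ and test on counits. Factor the counit at $\sigma$ as
$$\mathrm{const}(\sigma_0)\xrightarrow{\ \varphi\ }\sigma'\xrightarrow{\ \psi\ }\sigma,\qquad\sigma'=\sigma\circ\min(b,-).$$

The filler $v$ factors through $C^{[b,n]}$, where $\varphi$ becomes the constant transformation on $f\colon\sigma_0\to\sigma_b$. Hence $v(\varphi)\simeq e(f)$, and $u(\varphi)\odot v(\varphi)\simeq u(\varphi)$ is cocartesian.

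The components $\psi_0$ and $\psi_b$ are identities. Hence $u(\psi)$ is invertible, and $v(\psi)$ is a cocartesian morphism out of $e(\sigma_b)$ over $(1,g)$, where $g\colon\sigma_b\to\sigma_c$. By uniqueness of cocartesian lifts, $v(\psi)\simeq\eta_g$. So $u(\psi)\odot v(\psi)\simeq u(\sigma')\odot\eta_g$ is cocartesian.

It follows that the composite $(u\odot v)(\psi\varphi)$ is cocartesian.

*Step 3: passage to the limit.*

The functor $\operatorname{Map}(-,C^{\bullet+1})$ inverts $C^v\to\operatorname{Sq}C$, since this map is an equivalence on zeroth columns. So the space in question is the space of fillers of the square with sides $C^v\to\operatorname{Sq}C$ and $Q\to C^{\bullet+1}$. By (F4), it is the limit over $\theta\colon[k]\to[n]$ of the spaces $U(\theta)$ of fillers of
$$\begin{array}{ccc}C&\longrightarrow&Q_k\\ \big\downarrow&&\big\downarrow\\ C^{[n]}&\xrightarrow{(\mathrm{ev}_{\theta(0)},\dots,\mathrm{ev}_{\theta(k)})}&C^{k+1}.\end{array}$$

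By the Segal condition, the right-hand map is a base change of $p^{\times k}$. So a point of $U(\theta)$ is a list $(u_1,\dots,u_k)$ in which $u_l$ is a $(\theta(l-1),\theta(l))$-filler. Let $U'(\theta)\subset U(\theta)$ be the union of the components on which every $u_l$ is good. It is contractible by Step 1.

The transition maps precompose with some $\beta^*$, delete an outer entry, compose adjacent entries, or insert some $e\circ\mathrm{ev}_a$. By Step 2 and the remarks before Step 1, they preserve $U'$. Thus $\lim U'$ is contractible, and it is the subspace of $\lim U$ on which all entries are good.

This subspace is everything. The entries of a point $\Phi\in\lim U$ have the form $\Phi_1\circ\beta^*$ with $\beta\colon[1]\to[n]$, and $\Phi_1$ is good by Lemma 2 and the criterion in Step 1. ∎

**Lemma 4.** *In the situation of Lemma 2, $Q^{\mathrm{rev}}$ has companions if and only if every $\hat f$ has a right adjoint in the horizontal 2-category of $Q$.*

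*Proof.* Fix $f\colon x\to y$. The companion condition for $f$ in $Q^{\mathrm{rev}}$ asks for an object $G\in Q_1$ over $(y,x)$ and a morphism $\xi\colon e(x)\to G$ over $(f,1_x)$ such that all the maps
$$(\xi\odot M)^*\colon\operatorname{Map}_{g,h}(G\odot M,N)\to\operatorname{Map}_{gf,h}(M,N) \tag{7}$$
are equivalences. It suffices to require this when $g$ and $h$ are identities. Indeed, the cartesian morphism $\varepsilon_g\odot N$ and the cocartesian morphisms $M\odot\eta_h$ and $G\odot M\odot\eta_h$ identify (7) with that case for $M\odot\hat h$ and $\hat g\odot N$.

Since $\varepsilon_f\odot G$ is cartesian, the morphisms $\xi$ correspond to 2-cells $u\colon e(x)\to\hat f\odot G$ by the rule $\xi=(\varepsilon_f\odot G)\circ u$. Functoriality of $\odot$ gives, naturally in a 2-cell $\alpha\colon G\odot M\to N$,
$$\alpha\circ(\xi\odot M)\simeq(\varepsilon_f\odot N)\circ(\hat f\odot\alpha)\circ(u\odot M).$$
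As $\varepsilon_f\odot N$ is cartesian, the condition on $\xi$ says exactly that
$$\operatorname{Map}_{1,1}(G\odot M,N)\to\operatorname{Map}_{1,1}(M,\hat f\odot N),\qquad\alpha\mapsto(\hat f\odot\alpha)\circ(u\odot M), \tag{8}$$
is an equivalence for all $M$ and $N$.

This is the usual criterion for $u$ to be the unit of an adjunction $\hat f\dashv G$. A counit supplies an inverse to (8). Conversely, if (8) is always an equivalence, take $M=\hat f$ and $N=e(y)$, and define the counit as the preimage of the identity. This gives one triangle identity. The other follows from injectivity of (8) on $\pi_0$ for $M=e(x)$ and $N=G$, since both of its sides are sent to $u$. ∎

## 5. Restriction is an equivalence

Let $\mathcal A$ be the $\infty$-category of double categories $Q$ under $\operatorname{Sq}C$ for which $C\to Q_0$ is an equivalence. Let $\mathcal B$ be the $\infty$-category of 2-categories $B$ under $X^h$ for which $X_0\to B_0$ is an equivalence. By (3), restriction defines a functor
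$$H\colon\mathcal A\to\mathcal B,\qquad HQ=Q|_{X_0}.$$
For $B\in\mathcal B$ and any bisimplicial space $P$ under $X^h$, formula (2) gives
$$\operatorname{Map}_{X^h/}(B,P|_{X_0})\simeq\operatorname{Map}_{X^h/}(B,P). \tag{9}$$

**Proposition 5.** *The functor $H$ is an equivalence.*

*Proof.* It suffices to show that $H$ is conservative and has a left adjoint with invertible unit.

*Conservativity.* Suppose $H$ inverts $Q\to Q'$. Since $X_0\to C$ is essentially surjective, $Q_1\to Q'_1$ is an equivalence on every fibre over $C\times C$. It is therefore essentially surjective. It is fully faithful by (6), which is compatible with maps under $\operatorname{Sq}C$. By the Segal condition, $Q\simeq Q'$.

*The left adjoint.* For $B\in\mathcal B$, put
$$T=\mathbb L_1(\operatorname{Sq}X\sqcup_{X^h}B).$$
Then $T_0=X$, so $LT\in\mathcal A$ by Lemma 1 and (3). For $Q\in\mathcal A$, formulas (1) and (9) give
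$$\operatorname{Map}_{\mathcal A}(LT,Q)\simeq\operatorname{Map}_{\operatorname{Sq}X/}(T,Q)\simeq\operatorname{Map}_{X^h/}(B,Q)\simeq\operatorname{Map}_{\mathcal B}(B,HQ).$$
Thus $B\mapsto LT$ is left adjoint to $H$, with unit $B\to T|_{X_0}\to(LT)|_{X_0}$.

*The unit.* The $m$-th row of $T$ is the pushout in Segal spaces of
$$X^{\Delta^m}\longleftarrow X\longrightarrow B_{\bullet,m}.$$
The left-hand map is fully faithful, by the last formula in (3). The functor $L$ carries this pushout to a pushout of $\infty$-categories, and by (F1) it preserves and reflects full faithfulness. So (F5) shows that $B_{\bullet,m}\to T_{\bullet,m}$ is fully faithful for every $m$. This says precisely that $B\simeq T|_{X_0}$. Lemma 1 now gives
$$B\simeq LB\simeq L(T|_{X_0})\simeq(LT)|_{X_0}.\qquad∎$$

## 6. Proof of the theorem

We have $W_0=X$, so Lemma 1 applies to $\operatorname{Sq}X\to W$. It shows that $LW\in\mathcal A$ and that, under $X^h$,
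$$L\mathcal Z(X)\simeq L(W|_{X_0})\simeq H(LW).$$

Fix $F\colon X^h\to D$. Then $D|_{X_0}\in\mathcal B$, so by Proposition 5 there is a $Q\in\mathcal A$ with $HQ\simeq D|_{X_0}$. The fibre of $i^*$ over $F$ is
$$\begin{aligned}
\operatorname{Map}_{X^h/}(\mathcal Z(X),D)&\simeq\operatorname{Map}_{\mathcal B}(H(LW),HQ)&&\text{by (1) and (9)}\\
&\simeq\operatorname{Map}_{\mathcal A}(LW,Q)&&\text{by Proposition 5}\\
&\simeq\operatorname{Map}_{\operatorname{Sq}X/}(W,Q)&&\text{by (1) and (3)}\\
&\simeq\operatorname{Map}_{X^v/}((\operatorname{Sq}X)^{\mathrm{rev}},Q)&&\text{by (1) and the definition of }W\\
&\simeq\operatorname{Map}_{C^v/}(\operatorname{Sq}C,Q^{\mathrm{rev}})&&\text{by (1) and (3).}
\end{aligned}$$

By Proposition 3 and Lemma 4, the last space is contractible if every $\hat f$ has a right adjoint in the horizontal 2-category of $Q$, and is empty otherwise.

By (F1), every morphism of $C$ is equivalent to one coming from $X$. For such a morphism $f$, the equivalence $HQ\simeq D|_{X_0}$ under $X^h$ takes $\hat f$ to $F(f)$. Restriction does not change hom-categories. So $\hat f$ has a right adjoint if and only if $F(f)$ has one in $D$. ∎

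## 7. The walking adjunction

**Corollary.** $\mathcal Z([1])\simeq\mathrm{Adj}$.

*Proof.* The $m$-th row of $\operatorname{Sq}[1]$ is the poset $\operatorname{Fun}([m],[1])$. This is a chain with $m+2$ elements whose endpoints are the two constant functors. The free Segal space on a directed graph is the nerve of its path category, and a chain is free on its consecutive edges. So the $m$-th row of $W$ is the path category of the graph
$$\bullet\rightleftarrows\bullet\rightleftarrows\cdots\rightleftarrows\bullet\qquad(m+2\text{ vertices}).$$

Hence $W|_{\{0,1\}}$ is the simplicial category whose $m$-arrows are the walks in this graph that start and finish at endpoints. Composition is concatenation, and simplicial operators act through the induced maps of chains.

Recording the ends and turning points of a walk identifies this with the simplicial category of strictly undulating squiggles [RV, §3.1]. That simplicial category is the strict 2-category $\mathrm{Adj}$ with each hom-category replaced by its nerve [RV, Propositions 3.2.2 and 3.3.4]. This is an elementary statement about strict 2-categories, independent of the coherence theorem in [RV, §4]. In particular the columns of $W|_{\{0,1\}}$ are already Segal, so $\mathbb L_2$ changes nothing. ∎

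The case $X=[1]$ of the theorem therefore identifies $\operatorname{Map}(\mathrm{Adj},D)$ with the space of left adjoints in $D$. This is the Riehl–Verity theorem in its model-independent form.
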